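\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{The sharp rate for the Proca limit of lattice Yang--Mills--Higgs theory in dimensions four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the gauge coupling $g$ must vanish with the lattice spacing $\e$ for lattice Yang--Mills--Higgs theory with complete symmetry breaking to converge to the Euclidean Proca field. The gauge group is any compact Lie group of positive dimension, and the volume may be infinite. Previous results require $g=O(\e^{50d})$ or a higher power, where $d$ is the dimension.

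For $d\ge4$ we prove that the link variables, projected onto the Lie algebra and normalized in the standard way, converge to the Proca field if and only if $g=o(\e)$. Equivalently, the Higgs length must tend to infinity, and it may do so arbitrarily slowly. For logarithmic or stereographic coordinates, $g=o(\e|\log\e|^{-1/2})$ suffices. For $d=3$ and $d=2$ we obtain the sufficient conditions $g=o(\e^{3/2})$ and $g=o(\e^2)$. The limit is identified by a shift of Cameron--Martin type. The nonlinear terms are controlled by a Poincar\'e-type inequality for reflection-odd polynomials, which requires no convexity.
\end{abstract}

\section{Introduction}

A lattice Yang--Mills--Higgs theory assigns an element $U_e$ of a compact matrix group $G$ to each edge of $\Z^d$ and couples these variables to a Higgs field on the sites. We consider complete symmetry breaking \cite{FS79,RYZ}, in which the Higgs field is $G$-valued and can be removed by passing to the unitary gauge. The measure then takes the form
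\begin{equation}\label{model}
\mathcal Z^{-1}e^{-S(U)}\prod_e\dd U_e,\qquad
S(U)=\frac\beta2\sum_p|U_p-I|^2+\frac\kappa2\sum_e|U_e-I|^2,
\end{equation}
where $U_p$ is the holonomy around the plaquette $p$. Up to constant factors, $\beta=g^{-2}$ and $\kappa=\alpha^2$, where $g$ is the gauge coupling and $\alpha$ is the Higgs length.

The quadratic part of $S$ has correlation length $(\beta/\kappa)^{1/2}$, so the natural lattice spacing is $\e=(\kappa/\beta)^{1/2}$. The Higgs mechanism predicts that at weak coupling the rescaled gauge field approaches the Euclidean Proca field. This is the massive Gaussian field $\CN(0,Q^{-1})$, where $Q=\dd^*\dd+1$ is the Hessian of the continuum action at its minimizer.

Chatterjee \cite{Cha} proved this convergence for $\mathrm U(1)$ and $\mathrm{SU}(2)$ in every dimension, assuming $g=O(\e^{50d})$. Rajasekaran, Yakir and Zhou \cite{RYZ} treated all compact connected groups, assuming $\beta\ge\e^{-C}$, where one may take $C=100\,d\dim G$. Both papers leave the true range of validity open. Chatterjee observes that the limit appears to be governed by the product $\alpha g$ alone. This raises the question of whether $\alpha\to\infty$, that is, $g=o(\e)$, is already enough.

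The known proofs approximate \eqref{model} by a Gaussian density in a large box. Besides a loss that grows with the volume of the box, this approach meets a local obstacle. The links deviate from $I$ by about $\kappa^{-1/2}$, and the plaquettes by about $\beta^{-1/2}$. Once $g\gg\e^2$, the commutator of two neighboring links, of order $\kappa^{-1}$, is much larger than the curvature. The action is then far from its quadratic part even on a single plaquette.

An analogous limit appears in the work of Katsevich \cite{Kat} on Bayesian inverse problems. There the grid is refined while the noise tends to zero, with the two terms of the cost functional kept in balance, and the fluctuations in this \emph{coupled limit} have the continuum Hessian as their precision. In \cite[Section~6.2]{Kat} the same Gaussian law is identified by a Cameron--Martin shift: the first-order terms cancel and the second-order term converges to the Hessian. Our integration by parts for \eqref{model} can be viewed as an infinitesimal form of this shift argument. The setting of \cite{Kat} is linear and convex, and ours is neither. We therefore write the shift in a frame that depends on the field, and we use reflection positivity in place of convexity.

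There are three main results.

\paragraph{1. Linearization of the curvature.}
Let $a$ be the projection of the link variables onto the Lie algebra. Suppose that
\begin{equation}\label{rates}
g=o(\e)\ \text{ if } d\ge4,\qquad g=o(\e^{3/2})\ \text{ if } d=3,\qquad g=o(\e^2)\ \text{ if } d=2.
\end{equation}
We prove that, after pairing with a smooth test function, the curvature differs from $\dd a$ by an amount that is negligible on the scale of the fluctuations (Theorem~\ref{thm:curv}).

\paragraph{2. Coupled limit.}
Under \eqref{rates}, the rescaled field $a$ converges to the Proca field, together with its covariance (Theorem~\ref{thm:main}). This holds on large tori and for every infinite-volume limit of the periodic measures. The coordinates used in \cite{Cha,RYZ} have the same limit if, in addition, $g=o(\e|\log\e|^{-1/2})$ (Theorem~\ref{thm:charts}).

\paragraph{3. Sharpness.}
In every dimension, the conclusion of Theorem~\ref{thm:main} fails unless $g=o(\e)$ (Theorem~\ref{thm:sharp}). Thus for $d\ge4$, which includes the physical dimension, the condition is necessary and sufficient.\\

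We do not claim that \eqref{rates} is optimal for $d=2,3$. The sharpness statement refers to the normalization of \cite{Cha}, and it does not exclude a limit with renormalized constants when $\kappa$ stays bounded. We also do not address exponential decay on the lattice. For that question and for symmetry breaking in Abelian models, see \cite{BBIJ,KK,CY}. Interacting continuum limits belong to a different regime; see \cite{BCHZ} and the references there.

Section~\ref{sec:setting} fixes the notation and the assumptions. Section~\ref{sec:general} states the inequality for odd polynomials and derives its first consequences. Sections~\ref{sec:curv}, \ref{sec:limit} and \ref{sec:sharp} prove the three results in turn. Two auxiliary lemmas are proved in the appendices.

\section{Gauge theory setting and assumptions}\label{sec:setting}

Let $d\ge2$, and let $G\subset\mathrm O(n)$ be a closed subgroup with Lie algebra $\g\neq0$. Groups of unitary matrices are included by identifying $\mathbb C^k$ with $\R^{2k}$. For $n\times n$ matrices, put $\langle A,B\rangle=\Tr(A^\top B)$, and let $|A|$ be the Frobenius norm. The orthogonal projection $P$ onto $\g$ commutes with conjugation by $G$ and satisfies
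\begin{equation}\label{Pskew}
P(A^\top)=-P(A).
\end{equation}
The pairing, the transpose and $P$ are extended complex-linearly.

Let $\Lambda=(\Z/N\Z)^d$. The variable on the edge from $x$ to $x+e_\mu$ is $U_\mu(x)\in G$, and reversing an edge transposes its variable. The plaquette holonomy is
\[
U_{\mu\nu}(x)=U_\mu(x)U_\nu(x+e_\mu)U_\mu(x+e_\nu)^\top U_\nu(x)^\top .
\]
In \eqref{model}, each edge and plaquette is counted once and $\dd U_e$ is Haar measure. The $\mathrm{SU}(2)$ model of \cite{Cha} is the case $n=4$, $\beta=1/(2g^2)$, $\kappa=\alpha^2/4$.

Define $a_\mu=PU_\mu$. Define the curvature $F_{\mu\nu}(x)=-F_{\nu\mu}(x)$ as the average of the projections onto $\g$ of the four holonomies obtained by starting the loop $U_{\mu\nu}(x)$ at each of its corners. We write $\nabla_\mu f(x)=f(x+e_\mu)-f(x)$ and $(\dd f)_{\mu\nu}=\nabla_\mu f_\nu-\nabla_\nu f_\mu$. For lattice functions and forms, $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $\ell^2$ pairing and norm, with $2$-forms summed over $\mu<\nu$. For random variables, $\|Y\|_p=(\E|Y|^p)^{1/p}$.

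\begin{assumption}\label{ass:scale}
We consider a sequence of parameters $(\beta,\kappa,N)$ along which $\e:=(\kappa/\beta)^{1/2}\to0$ and $N\e\to\infty$. The value $N=\infty$ is allowed. It denotes any weak limit point of the periodic measures with the given $\beta$ and $\kappa$.
\end{assumption}

Set $L=1/\e$, so that $\beta=\kappa L^2$. Also set
\[
m=\min(d-2,2),\qquad \eta=\kappa^{-1/2}L^{1-m/2}.
\]

\begin{assumption}\label{ass:rate}
One has $\eta\to0$.
\end{assumption}

This is condition \eqref{rates}. For $d\ge4$ it says only that $\kappa\to\infty$. Both assumptions are in force except in Section~\ref{sec:sharp}, and we may suppose that $\kappa^{-1/2}\le\eta\le1$ and $L\ge2$. Constants in $\les$ and $O(\cdot)$ depend only on $d$, $G$ and the test functions, including the diameter of their supports in units of $L$.

The reconstructed field is $A_\e(y)=\beta^{1/2}\e^{1-d/2}a(\lfloor y/\e\rfloor)$, $y\in\R^d$. For a compactly supported $\varphi\in \mathrm L^2(\R^d;\g^d)$ and $N\e$ large,
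\begin{equation}\label{field}
A_\e(\varphi)=\sqrt\kappa\,(a,\varphi_\e),\qquad
\varphi_\e(x):=\e^{-d/2}\int_{\e x+[0,\e)^d}\varphi,\qquad \|\varphi_\e\|\le\|\varphi\|_{\mathrm L^2}.
\end{equation}

We give the proofs for finite $N$. The resulting estimates concern expectations of continuous local functions and are uniform in large $N$, so they also hold for $N=\infty$.

\section{General estimates}\label{sec:general}

\subsection{Layers and odd polynomials}\label{ssec:layers}

Fix a direction $\mu$, and identify each layer $\{x_\mu=t\}$ with $(\Z/N\Z)^{d-1}$. We restore the Higgs field and pass to the temporal gauge. Let $\Phi^0_x$ be independent Haar variables on layer $0$, independent of $U$, and put
\[
\Phi^{t+1}_x=\Phi^t_x\,U_\mu(t,x),\qquad
V^t_{xy}=\Phi^t_x\,U_{(t,x)(t,y)}(\Phi^t_y)^\top .
\]
This defines $X_t=(\Phi^t,V^t)$ for $0\le t\le N$. We abbreviate $(X_t,X_{t+1})$ to $(X,X')$, and a prime marks a quantity evaluated at $X'$. For $x$ in layer $t$ and $y=x+e_\nu$,
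\begin{equation}\label{dict}
U_\mu(x)=\Phi_x^\top\Phi'_x,\qquad U_\nu(x)=\Phi_x^\top V_{xy}\Phi_y,\qquad
U_{\mu\nu}(x)=\Phi_x^\top V'_{xy}V_{xy}^\top\Phi_x .
\end{equation}

Let $\mathcal E$ be the vector space of all assignments $X=(\Phi,V)$ of real matrices to the sites and edges of a layer. We whiten these variables by using the inner product
\[
X\cdot X'=\kappa\sum_x\langle\Phi_x,\Phi'_x\rangle+\beta\sum_e\langle V_e,V'_e\rangle .
\]
Let $\Omega\subset\mathcal E$ consist of the $G$-valued assignments. Gauge transformations $\Phi_x\mapsto \gamma_x\Phi_x$, $V_{xy}\mapsto \gamma_xV_{xy}\gamma_y^\top$ act orthogonally on $\mathcal E$. A polynomial $O$ on $\mathcal E\times\mathcal E$ is \emph{odd} if $O(X',X)=-O(X,X')$, and \emph{invariant} if $O(\gamma X,\gamma X')=O(X,X')$ for all $\gamma$. It may be complex or matrix valued.

Let $Z$ be an independent standard complex Gaussian vector in the complexification of $\mathcal E$. Thus the entries of the matrices $Z_x$ and $Z_e$ are independent circular Gaussians with variances $1/\kappa$ and $1/\beta$, respectively. Define
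\[
\delta O=O(X+Z,X')-O(X,X').
\]
This is holomorphic in $Z$ and vanishes at $Z=0$, so $\E_Z\,\delta O=0$.

\begin{lemma}\label{lem:odd}
The following statements hold for all $\beta,\kappa>0$.
\begin{enumerate}
\item\label{odd1} The law of $(X_t,X_{t+1})$ is symmetric and independent of $t$. For $Y\in\mathcal E$, one has $\E e^{Y\cdot(X-X')}\le e^{Y\cdot Y/2}$.
\item\label{odd2} Let $O_0,\dots,O_{N-1}$ be odd polynomials. Suppose that they are all invariant, or that the nonzero ones all coincide. Then
\[
\Big\|\sum_tO_t(X_t,X_{t+1})\Big\|_2^2\le\sum_t\|\delta O_t\|_2^2 .
\]
\item\label{odd3} Every odd polynomial satisfies $\|O\|_6\les\|\delta O\|_6$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:odd}. The constants do not depend on the degree or on the number of variables, and the value $1$ in part~\ref{odd2} will be essential. Part~\ref{odd1} and \eqref{dict} give
\begin{equation}\label{moments}
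\|U_\mu(x)-I\|_p\les(p/\kappa)^{1/2},\qquad \|U_{\mu\nu}(x)-I\|_p\les(p/\beta)^{1/2},\qquad p\ge1 .
\end{equation}

\subsection{An infrared bound}

Let $e=(x,y)$ with $y=x+e_\nu$, and write $V=V_e$. Then $a_\mu(x)=P(\Phi_x^\top\Phi_x')$ and
\[
F_{\mu\nu}(x)=\tfrac14P\big(\Phi_x^\top V'V^\top\Phi_x+\Phi_x'^\top V'V^\top\Phi'_x
+\Phi_y^\top V^\top V'\Phi_y+\Phi_y'^\top V^\top V'\Phi'_y\big).
\]
By \eqref{Pskew}, both polynomials are odd and invariant, and $V^\top$ may be replaced by $(V-V')^\top$ in the second one. By \eqref{moments}, $V-V'$ and $Z_e$ are of order $\beta^{-1/2}$ in every moment. Likewise, $Z_x$, $Z_y$, $\Phi'-\Phi$ and $V'\Phi_y-\Phi_x$ are of order $\kappa^{-1/2}$. Hence
\begin{equation}\label{deltaF}
\delta a_\mu(x)=P(Z_x^\top\Phi'_x),\qquad
\delta F_{\mu\nu}(x)=-P(\Phi_x^\top Z_e\Phi_y)+r_e,\qquad \|r_e\|_2\les(\beta\kappa)^{-1/2}.
\end{equation}
The remainder $r_e$ has zero mean in $Z$ and involves only $Z_x,Z_y,Z_e$. Remainders of disjoint edges are therefore orthogonal.

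\begin{lemma}\label{lem:IR}
For $\g$-valued functions $v$ and $v_\nu$, $\nu\ne\mu$, one has
\[
\Big\|\sqrt\kappa\,(a_\mu,v)+\sqrt\beta\sum_{\nu\ne\mu}(F_{\mu\nu},v_\nu)\Big\|_2^2
\le\big(1+O(\kappa^{-1/2})\big)\Big(\|v\|^2+\sum_{\nu\neq\mu}\|v_\nu\|^2\Big).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:odd}\eqref{odd2}. Given $X,X'$, the leading terms in \eqref{deltaF} contribute independent variables with variances exactly $|v(x)|^2$ and $|v_\nu(x)|^2$. The remainders contribute $O(\kappa^{-1/2}\sum_\nu\|v_\nu\|)$ to the norm.
\end{proof}

When all $v_\nu$ vanish there is no remainder. Thus, for all $\beta,\kappa>0$ and every lattice $1$-form $v$,
\begin{equation}\label{white}
\|\sqrt\kappa\,(a,v)\|_2\le\sqrt d\,\|v\|.
\end{equation}

\subsection{Averages over paths}

A \emph{word} is a product $V_{e_1}\cdots V_{e_k}$ or $V_{e_1}\cdots V_{e_k}\Phi_z$ along a path in the layer, where the $k\le3dL$ edges are distinct and $z$ is the endpoint. Give each edge letter the weight $1/\beta$ and each site letter the weight $1/\kappa$. Let $\iota(u,u')$ be the total weight of the letters common to two words. Since $L/\beta=1/(\kappa L)$, we have $\iota\les1/\kappa$.

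An \emph{average} $W$ is a deterministic convex combination of words. We extend $\iota$ bilinearly to averages and denote the result by $\Gamma(W_1,W_2)$. Let $\tilde\delta$ be defined like $\delta$, with an independent copy $\tilde Z$ of the noise.

\begin{lemma}\label{lem:words}
Let $W,W_1,\dots,W_4$ be averages and put $\Gamma_{ij}=\Gamma(W_i,W_j)$. For fixed $X\in\Omega$ and any choice of one matrix entry from each factor,
\begin{equation}\label{cov}
\big|\E_Z\,\delta W_1\overline{\delta W_2}\big|\les\Gamma_{12},\qquad
\big|\E_Z\,\delta W_1\delta W_2\overline{\delta W_3\delta W_4}\big|\les\Gamma_{13}\Gamma_{24}+\Gamma_{14}\Gamma_{23}.
\end{equation}
Moreover,
\begin{equation}\label{six}
\|\delta W\|_6^2\les\Gamma(W,W),\qquad \|\tilde\delta\delta W\|_6^2\les(\kappa L)^{-1}\Gamma(W,W).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:words}. Taking $O_t=W'-W$ for $t<s$ and $O_t=0$ otherwise in Lemma~\ref{lem:odd}\eqref{odd2}, we obtain
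\begin{equation}\label{move}
\|W(X_s)-W(X_0)\|_2^2\les s\,\Gamma(W,W),\qquad 1\le s\le L.
\end{equation}

\begin{lemma}\label{lem:loops}
Let $H_{r,s}$ be the holonomy around an $r\times s$ coordinate rectangle, $r,s\le L$. Then $\|H_{r,s}-I\|_2\les(rs/\beta)^{1/2}$. If $d\ge3$, then $\|H_{r,r}-I\|_2\les r^{3/4}\beta^{-1/2}$.
\end{lemma}

\begin{proof}
Let $u$ be the product of $V$ along a side of length $r$, with the layers orthogonal to the other side. Then $|H_{r,s}-I|=|u(X_s)-u(X_0)|$ and $\Gamma(u,u)=r/\beta$. The first bound follows from \eqref{move}.

For the second, let $k=\lceil\sqrt r\,\rceil$. For $1\le j\le k$, replace the side by the path that moves $j$ steps in a third direction, runs parallel to the side, and returns. Let $W$ be the mean of these $k$ words. The first bound gives $\|W(X_t)-u(X_t)\|_2^2\les rk/\beta$. Two different paths share at most $2k$ edges, so $\Gamma(W,W)\le(2k+r/k)/\beta$. Now apply \eqref{move} to $W$ with $s=r$.
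\end{proof}

\section{Linearization of the curvature}\label{sec:curv}

By Lemma~\ref{lem:IR}, the scale of the fluctuations of $(F_{\mu\nu},\omega)$ is at most $\beta^{-1/2}\|\omega\|$. We show that the nonlinear part of $F$ is small on this scale when $\omega$ varies over distances of order $L$.

\begin{theorem}\label{thm:curv}
Let $\mu\ne\nu$, and let $\omega:\Lambda\to\g$ be supported in a cube of side $O(L)$. Then
\[
\big\|\sqrt\beta\,\big(F_{\mu\nu}-(\dd a)_{\mu\nu},\omega\big)\big\|_2\les\eta\,\big(\|\omega\|+L\|\nabla\omega\|\big).
\]
\end{theorem}

The proof occupies Sections~\ref{ssec:smooth}--\ref{ssec:links}. We smooth the Higgs field in directions transverse to $\mu$ and $\nu$, so that Lemma~\ref{lem:odd} remains available in both of these directions.

\subsection{Smoothing the Higgs field}\label{ssec:smooth}

For a matrix field $\psi$, define the covariant shift $(\tau_\nu\psi)(x)=U_\nu(x)\psi(x+e_\nu)$. Let $\one$ be the field identically equal to $I$, which is the Higgs field in the unitary gauge. Let $R$ be the largest power of $2$ not exceeding $L$. For a set $J$ of directions and dyadic $r\le R$, put
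\[
M_r^J=\prod_{\nu\in J}\tfrac12(1+\tau_\nu^r),\qquad
h_r^J=M_1^JM_2^JM_4^J\cdots M_{r/2}^J\one,\qquad h^J=h^J_R .
\]
The product over $J$ is taken in increasing order, and $h_1^J=\one$.

Thus $h_r^J(x)$ is the mean holonomy along a random monotone path from $x$. The path takes its shortest steps first, and its displacement is uniform on $\{0,\dots,r-1\}^J$. In particular, $h_r^J(x)$ has operator norm at most $1$. If $\mu\notin J$, let $W_x$ be the corresponding average of the words $V_{e_1}\cdots V_{e_k}\Phi_z$. For $x$ in layer $t$,
\begin{equation}\label{hW}
(\tau_\mu^sh_r^J)(x)=(\Phi^t_x)^\top W_x(X_{t+s}),\qquad 0\le t+s\le N.
\end{equation}

All fields below are stationary, so we omit the site from $\|\psi(x)\|_2$. Each $\tau_\nu$ is an isometry for this norm.

\begin{lemma}\label{lem:smooth}
For every $J$ one has $\|h^J-\one\|_2\les\eta$. For $\nu\in J$ one has $\|(\tau_\nu-1)h^J\|_2\les\eta/L$.
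\end{lemma}

\begin{proof}
Consider a product of shifts applied to $\one$. By Lemma~\ref{lem:loops}, exchanging adjacent factors $\tau_\mu^i$ and $\tau_\nu^j$ changes it by $O((ij/\beta)^{1/2})$ in norm. The sum of $(ij)^{1/2}$ over dyadic $i,j\le r$ is $O(r)$. Hence the factors of $h_r^J$ can be put in any order at a cost $O(r\beta^{-1/2})$.

Let $k_r=h_r^{\{1,\dots,d\}}$ and $s\le r$. Move the factors of $k_r$ in direction $\mu$ to the left. They are contractions and commute with $\tau_\mu^s$. The remaining factors give an average with $\Gamma(W_x,W_x)\le\kappa^{-1}r^{1-d}+dr/\beta$. By \eqref{move} and \eqref{hW},
\begin{equation}\label{kr}
\|(\tau_\mu^s-1)k_r\|_2\les\eta_r:=\kappa^{-1/2}\big(r^{1-d/2}+r/L\big).
\end{equation}
Up to reordering, $k_{2r}=M_r^{\{1,\dots,d\}}k_r$. Therefore $\|k_{2r}-k_r\|_2\les\eta_r$. The dyadic sum of $\eta_r$ is $O(\kappa^{-1/2})$ for $d\ge3$ and $O(\kappa^{-1/2}\log L)$ for $d=2$. In both cases $\|k_R-\one\|_2\les\eta$. Using \eqref{kr} once more, we get
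\begin{equation}\label{order}
\|(\tau_\mu^s-1)\one\|_2\les\eta,\qquad s\le R .
\end{equation}
Grouping the factors of $h^J$ by direction gives a convex combination of fields $\prod_{\nu\in J}\tau_\nu^{s_\nu}\one$ with $s_\nu<R$. The first claim follows from \eqref{order}.

For the second claim, let $\psi_r=M_r^JM_{2r}^J\cdots M_{R/2}^J\one$, so that $\psi_1=h^J$ and $\psi_R=\one$. We have $(\tau_\nu^r-1)(1+\tau_\nu^r)=\tau_\nu^{2r}-1$. Exchanging only factors of length $r$ therefore gives
\[
\|(\tau_\nu^r-1)\psi_r\|_2\le\tfrac12\|(\tau_\nu^{2r}-1)\psi_{2r}\|_2+C\|H_{r,r}-I\|_2 .
\]
By iteration and \eqref{order},
\[
\|(\tau_\nu-1)h^J\|_2\les\eta/L+\sum_{r\text{ dyadic},\,r<R}r^{-1}\|H_{r,r}-I\|_2 .
\]
By Lemma~\ref{lem:loops}, the sum is $O(\beta^{-1/2})$ for $d\ge3$ and $O(\beta^{-1/2}\log L)$ for $d=2$. Both are $O(\eta/L)$.
\end{proof}

\subsection{A bilinear estimate}\label{ssec:bilinear}

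For the rest of this section, fix $\mu\ne\nu$ and a set $J$ of $m$ directions different from both. Let $h=h^J$, let $W_x$ be as in \eqref{hW}, and put $\Gamma_{xy}=\Gamma(W_x,W_y)$. This symmetric kernel depends only on $y-x$. We claim that
\begin{equation}\label{overlap}
\sum_y\Gamma_{xy}\les\frac1\kappa,\qquad
\Big(\sum_y\Gamma_{xy}^2\Big)^{1/2}\les\frac{L^{-m/2}}{\kappa}=\frac\eta{\sqrt\beta},\qquad
\Gamma_{xx}\les\frac{L^{-m}\log^2L}{\kappa}.
\end{equation}

The site letters contribute $\kappa^{-1}$ times the autocorrelation of the uniform distribution on $R^m$ points, which satisfies all three bounds. If $m\ge1$, the edge letters contribute $\beta^{-1}\sum_eq(e-x)q(e-y)$, where $q(e)$ is the probability that the path from $0$ uses $e$. Write $q=\sum_rq_r$, where $q_r$ comes from the steps of length $r$. These steps use at most $mr$ edges and start from an independent point that is uniform among $r^m$ sites. Hence
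\[
\|q_r\|_{\ell^1}\les r,\qquad\|q_r\|_{\ell^\infty}\les r^{1-m},\qquad\|q_r\|_{\ell^2}\les r^{1-m/2}.
\]
It follows that $\|q\|_{\ell^1}\les L$ and $\|q\|_{\ell^2}\les L^{1-m/2}\log L$. By Young's inequality, the autocorrelation of $q$ has $\ell^2$ norm at most $C\sum_{r\le s}rs^{1-m/2}\les L^{2-m/2}$, the sum being dyadic. Since $\beta=\kappa L^2$, this proves \eqref{overlap}.

Attach noise matrices as in Section~\ref{ssec:layers} to all sites and edges of $\Lambda$. Let $\dot h(x)$ be the change in $h(x)$ when they are added to $\one$ and to the links. The law of the noise is gauge invariant, and $W_x(\gamma X)=\gamma_xW_x(X)$. Consequently, for layers in any direction $\lambda\notin J$, the family $(\Phi_x^\top\delta W_x)$ has the same conditional law given $U$ as the restriction of $\dot h$ to the layer. This allows us to change the direction of the layers.

\begin{lemma}\label{lem:bilinear}
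Let $\lambda\notin J$, and let $v:\Lambda\to\g$ be supported in a cube of side $O(L)$. Then
\[
\big\|\big(v,\dot h^\top(\tau_\lambda^{\pm1}-1)h\big)\big\|_2\les\eta\beta^{-1/2}\|v\| .
\]
\end{lemma}

\begin{proof}
Call a set obtained by fixing all coordinates outside $J$ a fiber. Given $U$, the contributions of distinct fibers are independent and centered. We may therefore assume that $v$ is supported in one fiber, so that $\sum_x|v(x)|\les L^{m/2}\|v\|$.

Use layers in direction $\lambda$. By the symmetry of $(X,X')$, it suffices to treat the sign $+$. Put $K_x=W_x(X+Z)-W_x(X)$, and let $K_x'$ be the same expression at $X'$. We must bound $\sum_x\langle v(x),K_x^\top(W'_x-W_x)\rangle$. Twice this quantity equals
\[
O-\sum_x\langle v(x),(K'_x-K_x)^\top(W'_x-W_x)\rangle,\qquad
O:=\sum_x\langle v(x),(K_x+K'_x)^\top(W'_x-W_x)\rangle .
\]
For fixed $Z$, the polynomial $O$ is odd. Hence $\|O\|_2\le\|\tilde\delta O\|_2$, where
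\[
\tilde\delta O=\sum_x\big\langle v(x),(\tilde\delta\delta W_x)^\top(W'_x-W_x-\tilde\delta W_x)\big\rangle
-\sum_x\big\langle v(x),(K_x+K'_x)^\top\tilde\delta W_x\big\rangle .
\]
In the last sum, the two factors are independent given $X,X'$. Treating $K$ and $K'$ separately, we see from \eqref{cov} and \eqref{overlap} that its second moment is at most
\[
C\sum_{x,y}|v(x)||v(y)|\Gamma_{xy}^2\les\eta^2\beta^{-1}\|v\|^2 .
\]

Two sums remain. By Lemma~\ref{lem:odd}\eqref{odd3}, applied for fixed $Z$, and by \eqref{six},
\[
\|W'_x-W_x\|_6+\|\tilde\delta W_x\|_6\les\Gamma_{xx}^{1/2},\qquad
\|K'_x-K_x\|_6+\|\tilde\delta\delta W_x\|_6\les(\kappa L)^{-1/2}\Gamma_{xx}^{1/2}.
\]
By H\"older's inequality and \eqref{overlap}, each of these sums has norm at most
\[
CL^{m/2}\|v\|(\kappa L)^{-1/2}\Gamma_{00}\les\eta\beta^{-1/2}\|v\|\,L^{-1/2}\log^2L\les\eta\beta^{-1/2}\|v\|.\qedhere
\]
\end{proof}

\subsection{Comparison with the smoothed links}\label{ssec:links}

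For $\lambda\in\{\mu,\nu\}$ define
\[
b_\lambda=P(h^\top\tau_\lambda h),\qquad \theta=P(h^\top),\qquad c_\lambda=a_\lambda-b_\lambda-\nabla_\lambda\theta .
\]

\begin{lemma}\label{lem:c}
For every $v:\Lambda\to\g$ one has $\|\sqrt\kappa\,(c_\lambda,v)\|_2\les\eta\|v\|$.
\end{lemma}

\begin{proof}
Use layers in direction $\lambda$ and omit the site. By \eqref{hW},
\[
c_\lambda=P\big(\Phi^\top\Phi'-W^\top W'-W'^\top\Phi'+W^\top\Phi\big).
\]
This polynomial is odd and invariant. By \eqref{Pskew},
\[
\delta c_\lambda=P\big(\delta\Phi^\top(\Phi'-W)+\delta W^\top(\Phi-W')+\delta W^\top\delta\Phi\big).
\]
Lemma~\ref{lem:smooth} and \eqref{moments} give $\|\Phi'-W\|_2+\|\Phi-W'\|_2\les\eta$. The kernels $\Gamma(W_x,W_y)$, $\Gamma(W_x,\Phi_y)$ and $\Gamma(\Phi_x,\Phi_y)$ have row and column sums $O(1/\kappa)$.

Let $v_t$ be the restriction of $v$ to layer $t$. By \eqref{cov}, the first two terms of $\delta c_\lambda$, paired with $v_t$, have second moment $O(\eta^2\kappa^{-1}\|v_t\|^2)$. The third has second moment $O(\kappa^{-2}\|v_t\|^2)$. Lemma~\ref{lem:odd}\eqref{odd2} completes the proof.
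\end{proof}

\begin{lemma}\label{lem:b}
For $\omega$ as in Theorem~\ref{thm:curv} one has $\|\sqrt\beta\,((\dd b)_{\mu\nu}-F_{\mu\nu},\omega)\|_2\les\eta\|\omega\|$.
\end{lemma}

\begin{proof}
Use layers in direction $\mu$. With $e=(x,y)$, $y=x+e_\nu$ and $V=V_e$,
\[
(\dd b)_{\mu\nu}(x)=P\big(W_x^\top W'_x+W_x'^\top V'W'_y-W_y^\top W'_y-W_x^\top VW_y\big).
\]
This polynomial is odd and invariant. By \eqref{Pskew} and \eqref{deltaF},
\[
\delta\big((\dd b)_{\mu\nu}-F_{\mu\nu}\big)(x)=P(T_1-T_2-T_3)-r_e,
\]
where
\begin{align*}
T_1&=\delta W_x^\top(W'_x-VW_y)-\delta W_y^\top(W'_y-V^\top W_x),\\
T_2&=\delta W_x^\top V\,\delta W_y,\\
T_3&=(W_x+\delta W_x)^\top Z_e(W_y+\delta W_y)-\Phi_x^\top Z_e\Phi_y .
\end{align*}
Let $\omega_t$ be the restriction of $\omega$ to layer $t$. By Lemma~\ref{lem:odd}\eqref{odd2}, it suffices to show that each of the four terms, paired with $\omega_t$, has norm $O(\eta\beta^{-1/2}\|\omega_t\|)$. For $r_e$ this follows from \eqref{deltaF} and the orthogonality noted there.

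Jointly over the layer, $T_1$ has the law of
\[
\big(\dot h^\top(\tau_\mu-\tau_\nu)h\big)(x)-\big(\dot h^\top(\tau_\mu-\tau_\nu^{-1})h\big)(x+e_\nu).
\]
Four applications of Lemma~\ref{lem:bilinear} give the required bound.

By \eqref{cov}, the covariance of $T_2$ at sites $x$ and $z$ is at most $C(\Gamma_{xz}^2+\Gamma_{x,z+e_\nu}\Gamma_{x+e_\nu,z})$. By \eqref{overlap} and the Cauchy--Schwarz inequality, this kernel has row sums $O(\eta^2/\beta)$.

Finally, $T_3$ is linear in $Z_e$. Since $\nu\notin J$, no $W_z$ contains an edge parallel to $e$. The terms $T_3$ at different sites are therefore orthogonal. By Lemma~\ref{lem:smooth} and \eqref{six}, each has norm $O(\eta\beta^{-1/2})$.
\end{proof}

Since $\dd\nabla\theta=0$, we have $(\dd a)_{\mu\nu}-(\dd b)_{\mu\nu}=\nabla_\mu c_\nu-\nabla_\nu c_\mu$. Summation by parts, Lemma~\ref{lem:c} and $\sqrt\beta=L\sqrt\kappa$ give
\[
\big\|\sqrt\beta\,\big((\dd a)_{\mu\nu}-(\dd b)_{\mu\nu},\omega\big)\big\|_2\les\eta L\|\nabla\omega\| .
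\]
Together with Lemma~\ref{lem:b}, this proves Theorem~\ref{thm:curv}.

\section{The coupled limit}\label{sec:limit}

The operator $Q=\dd^*\dd+1$ acts on $\g$-valued $1$-forms on $\R^d$. It is a bijection of the Schwartz class, and $0\le Q^{-1}\le1$.

\begin{theorem}\label{thm:main}
For every $\varphi\in C_c^\infty(\R^d;\g^d)$, the variable $A_\e(\varphi)$ converges in law to a centered Gaussian of variance $\langle\varphi,Q^{-1}\varphi\rangle_{\mathrm L^2}$, and its second moment converges to this variance. Moreover, $A_\e\Rightarrow\CN(0,Q^{-1})$ in $H^{-s}_{\mathrm{loc}}$ for every $s>d/2$.
\end{theorem}

The proof is given in Sections~\ref{ssec:shift} and \ref{ssec:gauss}. Section~\ref{ssec:charts} treats other coordinates on $G$, and Section~\ref{ssec:relation} discusses related methods.

\subsection{The shift}\label{ssec:shift}

Fix $\psi\in C_c^\infty(\R^d;\g^d)$ and put $f=\psi_\e$. Then $f$ is supported in a cube of side $O(L)$, and
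\begin{equation}\label{fbounds}
\|f\|+L\|\nabla f\|+L^2\|\nabla\nabla f\|\les1 .
\end{equation}
Fix $\mu$. In this subsection $h=h^J$, where $J$ consists of all directions other than $\mu$. Define
\[
\xi=\kappa^{-1/2}P(hf_\mu h^\top),\qquad
\xi^\nu(x)=U_\nu(x)\xi(x+e_\nu)U_\nu(x)^\top,\quad\nu\ne\mu .
\]
Then $|\xi|\le\kappa^{-1/2}|f_\mu|$ and $\xi^\nu=\kappa^{-1/2}P\big((\tau_\nu h)f_\mu(\cdot+e_\nu)(\tau_\nu h)^\top\big)$. Lemma~\ref{lem:smooth} yields
\begin{equation}\label{xi}
\E\|\sqrt\kappa\,\xi-f_\mu\|^2+\E\|\sqrt\beta\,(\xi^\nu-\xi)-L\nabla_\nu f_\mu\|^2\les\eta^2 .
\end{equation}

Consider the flow $U_\mu(x)\mapsto e^{t\xi(x)}U_\mu(x)$, which leaves the links in the other directions unchanged. Since $\xi$ depends only on those other links, the flow preserves Haar measure. Let $\CD_\mu$ be its generator. For smooth functions $\Psi(U)$,
\begin{equation}\label{ibp}
\E[\Psi\,\CD_\mu S]=\E[\CD_\mu\Psi].
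\end{equation}
We compare $\CD_\mu S$ with
\[
\Theta_\mu=\sqrt\kappa\,(a_\mu,f_\mu)-\sqrt\beta\sum_{\nu\ne\mu}(F_{\mu\nu},L\nabla_\nu f_\mu).
\]

\begin{lemma}\label{lem:score}
One has $\|\Theta_\mu-\CD_\mu S\|_2^2\les\eta$.
\end{lemma}

\begin{proof}
Put $\sigma_\mu^2=\|f_\mu\|^2+L^2\sum_{\nu\ne\mu}\|\nabla_\nu f_\mu\|^2$. After expanding the square, it suffices to prove
\begin{equation}\label{three}
\E\Theta_\mu^2\le\sigma_\mu^2+O(\eta),\qquad
\E(\CD_\mu S)^2\le\sigma_\mu^2+O(\eta),\qquad
\E[\Theta_\mu\CD_\mu S]=\sigma_\mu^2+O(\eta).
\end{equation}
The first estimate is Lemma~\ref{lem:IR}.

By \eqref{ibp}, $\E(\CD_\mu S)^2=\E\CD_\mu^2S$. Recall that $\frac12|U-I|^2=n-\Tr U$ on $G$. An edge in direction $\mu$ contributes $-\kappa\Tr(\xi^2U_\mu)\le\kappa|\xi|^2$ to $\CD_\mu^2S$. The flow maps $U_{\mu\nu}$ to $e^{t\xi}U_{\mu\nu}e^{-t\xi^\nu}$, so a plaquette contributes
\[
-\beta\Tr\big(U_{\mu\nu}\{(\xi^\nu-\xi)^2+[\xi,\xi^\nu-\xi]\}\big)
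\le\beta|\xi^\nu-\xi|^2+2\beta|U_{\mu\nu}-I|\,|\xi|\,|\xi^\nu-\xi| .
\]
Here we used that a commutator has trace zero. By \eqref{moments} and \eqref{xi}, the expected sum of the last terms is $O(\kappa^{-1/2})$. The second estimate now follows from \eqref{xi}.

For the third, \eqref{ibp} gives $\E[\Theta_\mu\CD_\mu S]=\E\CD_\mu\Theta_\mu$. We have $\CD_\mu a_\mu=P(\xi U_\mu)$. Each holonomy in $F_{\mu\nu}$ equals $I+B^\top(U_{\mu\nu}-I)B$, where $B$ is a product of at most two links of the plaquette $p$. Differentiating this expression gives
\[
|\CD_\mu F_{\mu\nu}+\xi^\nu-\xi|\les(|\xi|+|\xi^\nu|)\,|U_{\mu\nu}-I|+|\xi^\nu-\xi|\sum_{e\in p}|U_e-I| .
\]
Using \eqref{moments}, \eqref{xi} and the boundedness of $U_e$, we obtain
\begin{equation}\label{DaDF}
\E\|\sqrt\kappa\,\CD_\mu a_\mu-f_\mu\|^2+\E\|\sqrt\beta\,\CD_\mu F_{\mu\nu}+L\nabla_\nu f_\mu\|^2\les\eta^2 .
\end{equation}
This proves the last estimate in \eqref{three}.
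\end{proof}

\subsection{Identification of the limit}\label{ssec:gauss}

Let $Q_\e=1+L^2\dd^*\dd$ act on lattice $1$-forms, and set
\[
\Xi=\sqrt\kappa\,(a,Q_\e f),\qquad\sigma^2=(f,Q_\e f),\qquad\CD=\sum_\mu\CD_\mu .
\]
We have $\sum_\mu\Theta_\mu=\sqrt\kappa\,(a,f)+\sqrt\beta\,(F,L\,\dd f)$. Replacing $F$ by $\dd a$ in this expression gives $\Xi$. Hence Theorem~\ref{thm:curv}, \eqref{fbounds} and Lemma~\ref{lem:score} imply
\[
\|\Xi-\CD S\|_2\les\eta^{1/2}.
\]
Since $\CD_\mu a_\nu=0$ for $\nu\ne\mu$, \eqref{DaDF} gives $\|\CD\Xi-\sigma^2\|_2\les\eta$.

Let $u(t)=\E e^{it\Xi}$. Applying \eqref{ibp} to $\Psi=e^{it\Xi}$ and to $\Psi=\Xi$, we find
\[
u'(t)=-t\sigma^2u(t)+O\big((1+|t|)\eta^{1/2}\big),\qquad\E\Xi^2=\sigma^2+O(\eta^{1/2}).
\]
Thus $u(t)=e^{-\sigma^2t^2/2}+O(\eta^{1/2})$ for each fixed $t$. Taylor's formula gives $\|Q_\e f-(Q\psi)_\e\|\to0$ and $\sigma^2\to\langle\psi,Q\psi\rangle_{\mathrm L^2}$. By \eqref{white}, the first assertion of Theorem~\ref{thm:main} holds for $\varphi=Q\psi$.

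The set $QC_c^\infty$ is dense in $\mathrm L^2$, because $C_c^\infty$ is dense in the Schwartz class. By \eqref{field} and \eqref{white}, $\|A_\e(\varphi)\|_2\le\sqrt d\,\|\varphi\|_{\mathrm L^2}$. The assertion therefore extends to all $\varphi\in C_c^\infty$. Joint convergence follows by linearity.

For a smooth cutoff $\zeta$, the same bound shows that the Fourier transform of $\zeta A_\e$ has second moment bounded uniformly in the frequency and in $\e$. Hence $\E\|\zeta A_\e\|_{H^{-s'}}^2\les1$ for $s'>d/2$. Taking $s'<s$ and using the compact Sobolev embedding gives tightness in $H^{-s}_{\mathrm{loc}}$. This proves Theorem~\ref{thm:main}.

\subsection{Other coordinates}\label{ssec:charts}

Let $\chi:G\to\g$ be measurable. Suppose that near $I$ it is real analytic and satisfies $\chi(U^{-1})=-\chi(U)$, and that its differential at $I$ is the identity. The stereographic projection of \cite{Cha} and the logarithm of \cite{RYZ} have these properties.

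\begin{theorem}\label{thm:charts}
Suppose in addition that $\kappa/\log L\to\infty$. Define $A_\e^\chi$ like $A_\e$, with $\chi(U_\mu)$ in place of $a_\mu$. Then $A_\e^\chi(\varphi)-A_\e(\varphi)\to0$ in probability for every $\varphi\in C_c^\infty(\R^d;\g^d)$.
\end{theorem}

\begin{proof}
The map $U\mapsto a=PU$ is itself a chart of this kind. Near $I$ we can therefore write $\chi(U)=a+\sum_{j\ge3}\chi_j(a)$, where $j$ is odd, $\chi_j$ is a homogeneous polynomial of degree $j$, and $|\chi_j(a)|\le(C_0|a|)^j$ for complex $a$.

By Lemma~\ref{lem:odd}\eqref{odd1}, with probability $1-O(L^de^{-c\kappa})\to1$, this expansion is valid and $C_0|a|\le\frac12$ on the whole support of $\varphi_\e$. Let $K=\lceil d\log_2L\rceil$. On this event, the terms with $j>K$ contribute at most $C2^{-K}\sqrt\kappa\sum|\varphi_\e||a|$. This quantity has mean $O(L^{-d/2})$.

For $3\le j\le K$, the polynomial $\chi_j(a_\mu(x))$ is odd and invariant. Its increment $\delta\chi_j$ involves only $Z_x$, so the increments at different sites are orthogonal. By \eqref{moments}, $\|\delta\chi_j\|_2\le(Cj/\kappa)^{j/2}$. Since $K/\kappa\to0$, Lemma~\ref{lem:odd}\eqref{odd2} bounds the norm of the total contribution of these terms by
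\[
C\sqrt\kappa\sum_{j=3}^K(Cj/\kappa)^{j/2}\les\kappa^{-1}.\qedhere
\]
\end{proof}

\subsection{Relation to existing approaches}\label{ssec:relation}

The arguments of \cite{Cha,RYZ}, like the direct coupled limit in \cite[Section~5]{Kat}, approximate the joint law of all variables in a large region by a Gaussian law. This gives stronger information on the lattice scale, but it requires the noise to be smaller than an inverse power of the number of variables. We use only \eqref{ibp} and second-moment bounds, and no such loss occurs.

Integration by parts was used to identify Gaussian limits of pure $\mathrm U(1)$ theory by Gross \cite{Gro} and Driver \cite{Dri}. It was combined with infrared bounds in the low-temperature analysis of spin systems \cite{BFLLS,GO}. Patrascioiu and Seiler \cite{PS} applied reflection positivity to Noether currents. The differential equation in Section~\ref{ssec:gauss} is a standard form of Stein's method \cite{Ste}.

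Lemma~\ref{lem:odd} rests on the positivity of the transfer operator \cite{Lus,OS}. Its first part is the Gaussian domination of Fr\"ohlich, Simon and Spencer \cite{FSS}. Its second part extends their infrared bound to nonlinear observables, and resembles the bound for antisymmetric functionals of reversible processes that follows from \cite{LZ}. The first estimate of Lemma~\ref{lem:loops} is a form of the classical area bound \cite{Sei}. The field $h^J$ is a covariant block average in the spirit of Balaban \cite{Bal}, and averages over paths with small overlap appear in the proof of long-range order in \cite{GS}. The step specific to the present problem is the smoothing in two transverse directions, which permits two successive applications of Lemma~\ref{lem:odd}. This is where $d\ge4$ is used.

\section{Sharpness of the rate}\label{sec:sharp}

In this section we impose only Assumption~\ref{ass:scale}.

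\begin{theorem}\label{thm:sharp}
If $\kappa$ does not tend to infinity, then there is $\varphi\in C_c^\infty(\R^d;\g^d)$ for which $A_\e(\varphi)$ does not converge in law to $\CN(0,\langle\varphi,Q^{-1}\varphi\rangle_{\mathrm L^2})$. Consequently, for $d\ge4$, one has $A_\e\Rightarrow\CN(0,Q^{-1})$ if and only if $\beta\e^2\to\infty$.
\end{theorem}

\begin{proof}
Pass to a subsequence along which $\kappa$ is bounded. Fix $B\in\g$ with $|B|=1$ and a nonzero real $\zeta\in C_c^\infty(\R^d)$. Put $\varphi=B\,\dd\zeta$ and $\ell=L\zeta_\e$. Then $Q\varphi=\varphi$ and $\|\varphi_\e-B\nabla\ell\|\to0$.

The flow $U_{xy}\mapsto e^{-t\ell(x)B}U_{xy}e^{t\ell(y)B}$ preserves Haar measure and the plaquette term of $S$. It maps $\Tr U_\mu$ to $\Tr(U_\mu e^{t(\nabla_\mu\ell)B})$. If $\CD$ is its generator, then $\CD S=\kappa\,(a,B\nabla\ell)$. The identity $\E(\CD S)^2=\E\CD^2S$ becomes
\begin{equation}\label{ward}
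\kappa\,\E(a,B\nabla\ell)^2=\sum_{x,\mu}(\nabla_\mu\ell(x))^2\Big(1-\tfrac12\E|(U_\mu(x)-I)B|^2\Big).
\end{equation}

A gauge transformation by $\gamma\in G$ at the single site $x$ maps $U_\mu(x)$ to $\gamma U_\mu(x)$ and changes $S$ by at most $4dn\kappa$. Averaging over $\gamma$ gives
\[
\E|(U_\mu(x)-I)B|^2\ge e^{-4dn\kappa}\int_G|(\gamma-I)B|^2\,\dd\gamma .
\]
The integral is positive, since $e^{tB}B\ne B$ for small $t\ne0$. By \eqref{white} and \eqref{ward},
\[
\limsup\E A_\e(\varphi)^2<\|\varphi\|_{\mathrm L^2}^2=\langle\varphi,Q^{-1}\varphi\rangle_{\mathrm L^2}.
\]
The second moment is lower semicontinuous under convergence in law, so the stated convergence is impossible. The last assertion follows from Theorem~\ref{thm:main} and $\kappa=\beta\e^2$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:odd}}\label{app:odd}

\subsection{The transfer operator}

We have $X_N=\gamma X_0$, where $\gamma_x=\Phi_x^N(\Phi_x^0)^\top$. The change of variables from $(U,\Phi^0)$ to $(X_0,\dots,X_{N-1},\gamma)$ preserves Haar measure. Let $S_0(X)$ be the part of $S$ inside one layer, and put $w=e^{-S_0/2}$. This function is gauge invariant. By \eqref{dict}, the part of $S$ between two layers equals $-X\cdot X'$ plus a constant. The new variables therefore have density proportional to
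\[
\prod_{t=0}^{N-1}T(X_t,X_{t+1}),\qquad T(X,X')=w(X)e^{X\cdot X'}w(X').
\]

Regard $T$ as an operator on $\mathrm L^2(\Omega)$. It commutes with the orthogonal projection $\Pi$ onto gauge-invariant functions. Integration over $\gamma$ inserts $\Pi$ into the trace, and we normalize $w$ so that $\Tr(\Pi T^N)=1$. The pair $(X_t,X_{t+1})$ then has density $T(X,X')(\Pi T^{N-1})(X',X)$. This is symmetric and independent of $t$.

Use orthonormal coordinates on $\mathcal E$. Let $\mathcal F$ be the real Bargmann space \cite{Bar}, in which the monomials $z^k$ are orthogonal with squared norms $k!$. The functions $e_X(z)=e^{X\cdot z}$ satisfy $\langle e_X,u\rangle_{\mathcal F}=u(X)$. On entire functions of exponential type, multiplication by $z_j$ and differentiation $\partial_j$ are adjoint to each other. The operator
\[
\mathcal A\psi=\int_\Omega w(X)\psi(X)e_X\,\dd X
\]
takes values among such functions, and $T=\mathcal A^*\mathcal A$. In particular, $T\ge0$.

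Choose an orthonormal basis $(\psi_i)$ of $(\ker T)^\perp$ consisting of eigenfunctions of both $T$ and $\Pi$. Let $\lambda_i>0$ be the eigenvalues of $T$, and let $\mathcal I=\{i:\Pi\psi_i=\psi_i\}$. The vectors $u_i=\lambda_i^{-1/2}\mathcal A\psi_i$ are orthonormal.

For a real polynomial $O$, let $\widehat O=O(z,\partial)$, with all derivatives placed on the right. Then $\widehat Oe_{X'}=O(\cdot,X')e_{X'}$. Hence the operator $T_O$ with kernel $O(X,X')T(X,X')$ equals $\mathcal A^*\widehat O\mathcal A$, and
\begin{equation}\label{onept}
\E O=\Tr(\Pi T^{N-1}T_O)=\sum_{i\in\mathcal I}\lambda_i^N\langle u_i,\widehat Ou_i\rangle_{\mathcal F}.
\end{equation}
The same formula holds for $O=e^{Y\cdot(X-X')}$, with $\widehat Oe_{X'}=e^{-Y\cdot X'}e_{X'+Y}$. Taking inner products of these vectors shows that this operator is $e^{Y\cdot Y/2}$ times an isometry. This proves part~\ref{odd1}.

\subsection{Second and sixth moments}

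Taylor's formula and the orthogonality of the monomials in $Z$ give
\[
\E_Z|\delta O|^2=\sum_{k\ne0}\frac{|\partial_X^kO|^2}{k!},
\]
where $k$ runs over multi-indices. Both sides of part~\ref{odd2} are thus additive over matrix entries and over real and imaginary parts. We may assume that the polynomials are real and scalar.

If $O$ is odd, then $\widehat O$ is skew-symmetric. By the Leibniz rule, $\widehat O^{\,2}$ is the operator associated with $\sum_k\partial_{X'}^kO\,\partial_X^kO/k!$. Applying \eqref{onept} to this polynomial gives
\begin{equation}\label{diag}
\E O^2+\sum_{i\in\mathcal I}\lambda_i^N\|\widehat Ou_i\|_{\mathcal F}^2
=-\sum_{k\ne0}\frac{\E[\partial_{X'}^kO\,\partial_X^kO]}{k!}\le\|\delta O\|_2^2 .
\end{equation}
The last step uses the Cauchy--Schwarz inequality and $\|\partial_{X'}^kO\|_2=\|\partial_X^kO\|_2$, which follows from the symmetry of $(X,X')$.

Put $o^t_{ij}=\langle u_j,\widehat O_tu_i\rangle_{\mathcal F}=-o^t_{ji}$, and define
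\[
C_{st}=\sum_{i\in\mathcal I}\sum_j\lambda_i^{N-|t-s|}\lambda_j^{|t-s|}o^s_{ij}o^t_{ij}.
\]
Write $O_t$ for $O_t(X_t,X_{t+1})$. For $s<t$,
\[
\E[O_sO_t]=\Tr\big(\Pi T^{N-1-(t-s)}T_{O_s}T^{t-s-1}T_{O_t}\big)=-C_{st}.
\]
The expansion converges absolutely because $T_{O_s}$ and $T_{O_t}$ are Hilbert--Schmidt. By Bessel's inequality and \eqref{diag}, $\E O_t^2\le\|\delta O_t\|_2^2-C_{tt}$. Therefore
\[
\E\Big(\sum_tO_t\Big)^2\le\sum_t\|\delta O_t\|_2^2-\sum_{s,t}C_{st}.
\]

It remains to show that the last sum is nonnegative. If the nonzero $O_t$ coincide, then every $C_{st}$ is nonnegative. If all $O_t$ are invariant, then $T_{O_t}$ commutes with $\Pi$, so only $j\in\mathcal I$ contribute. We may then symmetrize in $i$ and $j$. The coefficient of $o^s_{ij}o^t_{ij}$ becomes a positive multiple of $q^{|t-s|}+q^{N-|t-s|}$, where $q=\min(\lambda_i/\lambda_j,\lambda_j/\lambda_i)$. For $q=1$ this kernel is constant. For $q<1$ it is a positive multiple of the periodization of the positive definite function $r\mapsto q^{|r|}$ on $\Z$. In both cases it is positive semidefinite in $(s,t)$. This proves part~\ref{odd2}.

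For part~\ref{odd3}, first let $O$ be real and scalar. Since $O^3$ is odd, part~\ref{odd2} and H\"older's inequality give
\[
\|O\|_6^3\le\|(O+\delta O)^3-O^3\|_2\le(\|O\|_6+\|\delta O\|_6)^3-\|O\|_6^3 .
\]
Hence $\|O\|_6\le4\|\delta O\|_6$. Conjugating the coefficients of a polynomial does not change $\|\delta O\|_6$, because $\bar Z$ and $Z$ have the same law. The general case follows by taking real and imaginary parts of each entry.

\section{Proof of Lemma~\ref{lem:words}}\label{app:words}

A word $u$ is linear in each letter. Thus $\delta u$ is the sum, over nonempty sets of letters, of the products in which those letters are replaced by their noise matrices. We compute expectations by Wick's formula \cite[Chapter~1]{Jan}. Since the noise is circular, a contraction must join a letter in an unconjugated word to the same letter in a conjugated word.

Each contraction produces the weight of its letter and a sum over $n^2$ matrix units. These units and the uncontracted letters have operator norm $1$. A set of contractions therefore contributes at most the product of $n^2$ times the weights. For two words $u,u'$, the sum of these bounds over all nonempty sets of contractions is at most $e^{n^2\iota(u,u')}-1\les\iota(u,u')$. If the empty set is included, the sum is $O(1)$. Averaging over the words gives the first bound in \eqref{cov}.

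For the second bound, join $i\in\{1,2\}$ to $j\in\{3,4\}$ if the corresponding words share a contraction. This graph has no isolated vertex, so it contains one of the matchings $\{13,24\}$ and $\{14,23\}$. The expectation for four words is thus at most
\[
C\iota(u_1,u_3)\iota(u_2,u_4)+C\iota(u_1,u_4)\iota(u_2,u_3).
\]
Averaging independently over the four words gives the claim.

By the same count, the part of $\delta W$ of degree $k\ge1$ in $Z$ has second moment at most a constant times the average of $(n^2\iota)^k/k!$. This is at most $C^k\Gamma(W,W)/k!$. Gaussian hypercontractivity \cite[Chapter~5]{Jan} states that a polynomial $Y$ of degree $k$ in Gaussian variables satisfies $\|Y\|_6\le5^{k/2}\|Y\|_2$. Summing over $k$ gives the first bound in \eqref{six}.

In $\tilde\delta\delta W$ only degrees $k\ge2$ occur, and each contraction may use either $Z$ or $\tilde Z$. A word has at most one site letter, so at least one contracted letter is an edge. The edge letters of a word have total weight $O(1/(\kappa L))$. The part of degree $k$ therefore has second moment at most $C^k(\kappa L)^{-1}\Gamma(W,W)/(k-1)!$. Hypercontractivity and summation over $k$ give the second bound in \eqref{six}.

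\end{document}
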